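# A direct proof of the comparison theorem for backward stochastic Volterra integral equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Wang–Yong comparison theorem for multi-dimensional backward stochastic Volterra integral equations (BSVIEs). We subtract the two equations, remove the $Z$-term by a change of measure chosen for one time and one component, and apply Gronwall's lemma to the positive part of the difference. The proof uses no auxiliary equation, no iteration, and no theorem about backward equations. The same method proves Wang and Yong's companion theorems for time-monotone data and for linear M-solutions.

## 1. The theorem

Let $W$ be a one-dimensional Brownian motion on $[0,T]$ with augmented filtration $(\mathcal F_t)$. Write $E_t=E[\,\cdot\mid\mathcal F_t]$, and let $\|\cdot\|$ be the norm of $L^2(\Omega)$. For vectors and matrices, inequalities and the parts $x^\pm=\max(\pm x,0)$ are taken entrywise. Consider the $\mathbb R^n$-valued equation

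$$
Y(t)=\psi(t)+\int_t^T g\big(t,s,Y(s),Z(t,s)\big)\,ds-\int_t^T Z(t,s)\,dW(s). \tag{1}
$$

All random fields are jointly measurable, and all coefficients are progressively measurable in $s$. The free term $\psi(t)$ lies in $L^2(\mathcal F_T)$, with $\int_0^T\|\psi(t)\|^2dt<\infty$.

An *adapted solution* is a pair $(Y,Z)$ such that $Y$ and each $Z(t,\cdot)$ are progressive, (1) holds a.s. for almost every $t$, and

$$
\int_0^T E\Big[|Y(t)|^2+\int_t^T|Z(t,s)|^2ds\Big]dt<\infty .
$$

Call $t$ *regular* if, for each solution under discussion, the equation holds a.s. at $t$ and the expectation above is finite. Almost every $t$ is regular. Under the assumptions of [1], the solutions have versions for which every $t$ is regular, and statements "for all $t$" refer to these versions.

**Theorem 1** (Wang–Yong [1, Theorem 3.2]). *For $i=0,1$, let $(Y^i,Z^i)$ be an adapted solution of (1) with data $(\psi^i,g^i)$. Suppose that $\psi^0\le\psi^1$ and $g^0\le\bar g\le g^1$, where*

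- **(a)** $|\bar g(t,s,y,z)-\bar g(t,s,y',z')|\le L(|y-y'|+|z-z'|)$ *for a constant $L$;*
- **(b)** *$\bar g$ is nondecreasing in $y$;*
- **(c)** *the $k$-th component $\bar g_k$ depends on $z$ only through $z_k$.*

*Then $Y^0(t)\le Y^1(t)$ a.s. for every regular $t$.*

This contains the full statement in [1]. There $\bar g_z$ is assumed to exist and be diagonal, which implies (c) by the mean value theorem. In [1] the $g^i$ are also Lipschitz and bounded at the origin, and the $\psi^i$ are $L^2$-continuous. Those assumptions guarantee existence and uniqueness of solutions [2], but our proof does not use them. Theorem numbers, and all comments on [1], refer to the 2012 arXiv version.

### Previous proofs

The proof in [1] has two stages.

1. **Generators independent of $y$.** Positivity for linear forward SDEs gives, by duality, positivity for linear backward SDEs (BSDEs). This gives comparison for multi-dimensional BSDEs, which is applied to a family of BSDEs indexed by $t$.
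2. **General generators.** A third BSVIE, with generator $\bar g$, is solved. Its solution is approached by two monotone Picard sequences, starting from $Y^0$ and $Y^1$. Their convergence is proved with a stability estimate from [2] and a weighted norm. The limits are identified by uniqueness.

Wang, Sun and Yong [3, §3.1] shortened the first stage for scalar equations, using a Girsanov transformation that depends on $t$. The scheme of freezing $y$ and then iterating persists in later comparison theorems. These cover anticipating equations [4], doubly stochastic equations [5], equations with jumps [6], $G$-Brownian motion [7] and, in 2026, BSDEs with memory [8]. The simplest earlier route to Theorem 1 that I know applies the argument of [3] componentwise and then carries out stage 2.

### What is new

The proof below removes stage 2 and treats the general case at about the cost of the $y$-independent case. It uses only the two given solutions, and needs no existence, uniqueness, stability or comparison theorem.

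The ingredients are classical. Removing a $Z$-term by an exponential weight is the standard device for scalar BSDEs [9]. Measures depending on both time and component appear in the well-posedness estimates of [10]. Applying Gronwall's lemma to a positive part is standard for differential equations, where it follows Itô's formula, as in [1, Proposition 2.2].

For a BSVIE, $Y$ need not be a semimartingale, and in general no single measure removes the $Z$-term for all $t$. The observation here is that neither is needed. Each measure is used for one pair $(t,k)$ and then discarded by the Cauchy–Schwarz inequality, with a constant independent of the pair.

Section 2 is the whole proof. Section 3 gives new short proofs of Theorems 3.6, 3.7 and 3.9 of [1]. Section 4 shows that the remaining BSVIE comparison theorem there, Theorem 3.10, is false as printed.

## 2. Proof of Theorem 1

### Two standard facts

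For a real progressive process $b$ with $|b|\le L$, put

$$
\Gamma_r=\exp\Big(\int_0^r b\,dW-\frac12\int_0^r b^2ds\Big),\qquad
E^b_t\xi=\frac{E_t[\Gamma_T\,\xi]}{\Gamma_t},\qquad \kappa=e^{L^2T/2}.
$$

Thus $E^b_t$ is conditional expectation under the probability $\Gamma_T\,dP$. For $\xi\in L^2(\mathcal F_T)$ and progressive $z$ with $E\int_t^Tz^2ds<\infty$,

$$
\|E^b_t\xi\|\le\kappa\|\xi\|, \tag{2}
$$

$$
E^b_t\int_t^T z(s)\,\big(dW(s)-b(s)\,ds\big)=0. \tag{3}
$$

We recall the reasons. The process $\Gamma_r^2\exp(-\int_0^rb^2ds)$ is the exponential martingale of $2b$, so $E_t\Gamma_T^2\le\kappa^2\Gamma_t^2$. Conditional Cauchy–Schwarz now gives (2).

For (3), let $N_r=\int_t^r z\,(dW-b\,ds)$. The product rule gives $d(\Gamma N)=\Gamma(z+bN)\,dW$. By Doob's inequality, $\sup\Gamma$ and $\sup|N|$ lie in $L^2$. Hence $\Gamma N$ is a true martingale, and it vanishes at time $t$.

Both arguments also apply when $t$ is a stopping time.

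### Step 1: a one-sided inequality

Put $y=Y^0-Y^1$ and $z=Z^0-Z^1$, so that $Y^0\le Y^1+y^+$. Suppress the arguments $(t,s)$. Using $g^0\le\bar g$ and (b), and then (a), (c) and $\bar g\le g^1$, we get

$$
g^0_k(Y^0,Z^0)\;\le\;\bar g_k(Y^1+y^+,Z^0)\;\le\; g^1_k(Y^1,Z^1)+L|y^+|+L|z_k| .
$$

Fix a regular $t$ and a component $k$. Choose

$$
b(s)=L\operatorname{sgn}z_k(t,s)\ \text{ for } s\ge t,\qquad b(s)=0\ \text{ for } s<t,
$$

so that $L|z_k|=bz_k$. Subtracting the two equations and using $\psi^0\le\psi^1$ gives

$$
y_k(t)\le L\int_t^T|y(s)^+|\,ds-\int_t^T z_k(t,s)\,\big(dW(s)-b(s)\,ds\big).
$$

The left side is $\mathcal F_t$-measurable. Applying $E^b_t$ and (3), we obtain, with $K=L$,

$$
y_k(t)\le K\,E^b_t\int_t^T|y(s)^+|\,ds . \tag{4}
$$

### Step 2: Gronwall's lemma

The right side of (4) is nonnegative, so it also bounds $y_k(t)^+$. Square, take expectations, use (2), and sum over $k$. The integrable function $u(t)=E|y(t)^+|^2$ then satisfies

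$$
u(t)\le nK^2\kappa^2\,E\Big(\int_t^T|y(s)^+|\,ds\Big)^2\le nK^2\kappa^2T\int_t^Tu(s)\,ds \tag{5}
$$

at every regular $t$. Gronwall's lemma gives $u=0$ almost everywhere. By (5) again, $u(t)=0$ at every regular $t$. That is, $Y^0(t)\le Y^1(t)$ a.s. $\qquad\blacksquare$

The drift $b$ has disappeared from (5), so its measurability in $t$ is never an issue. Note also that Step 2 applies to any square-integrable process $y$ that satisfies (4) with a fixed $K$ and drifts bounded by $L$.

## 3. The companion theorems

Wang and Yong also replace monotonicity in $y$ by monotonicity in time. Their proofs use piecewise constant approximation, induction over a partition, and passage to the limit. For M-solutions this is done for a forward Volterra equation and followed by a duality theorem. The proofs below avoid these steps and need no continuity in time.

Call a matrix *quasi-positive* if its off-diagonal entries are nonnegative.

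### 3.1. Time-monotone data

**Theorem 2** ([1, Theorem 3.6]). *Let $A(t,s)$ be bounded, quasi-positive and nonincreasing in $t\in[0,s]$. Let $B(s)$ be bounded and diagonal, and let $\psi$ be nonnegative and nonincreasing. Then an adapted solution of*

$$
Y(t)=\psi(t)+\int_t^T\big[A(t,s)Y(s)+B(s)Z(t,s)\big]ds-\int_t^TZ(t,s)\,dW(s) \tag{6}
$$

*satisfies $Y(t)\ge0$ a.s. for every regular $t$.*

*Proof.* We subtract from the equation at time $t$ an exponential average of the equations at later times. This is the classical resolvent transformation for Volterra equations [11], and here it makes the kernel nonnegative.

Let $L$ bound the absolute values of the entries of $A$ and $B$, so that $A+LI\ge0$. Fix $k$ and put

$$
b=B_{kk},\qquad R(r)=\psi(r)+\int_r^TA(r,s)Y(s)\,ds .
$$

By (3), $Y_k(r)=E^b_rR_k(r)$ for regular $r$. Fix a regular $t$. Since the same $b$ serves for all $r$, the tower property gives $E^b_t[Y_k(r)-R_k(r)]=0$ for almost every $r\ge t$. With $w(r)=Le^{-L(r-t)}$, Fubini's theorem yields

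$$
\begin{aligned}
Y_k(t)&=E^b_t\Big[R_k(t)+\int_t^Tw(r)\big(Y_k(r)-R_k(r)\big)dr\Big]\\
&=E^b_t\Big[\tilde\psi_k+\int_t^T\big(\tilde A(s)Y(s)\big)_k\,ds\Big],
\end{aligned}
$$

where

$$
\begin{aligned}
\tilde\psi&=\psi(t)-\int_t^Tw(r)\psi(r)\,dr\;\ge\; e^{-L(T-t)}\psi(t)\;\ge\;0,\\
\tilde A(s)&=A(t,s)-\int_t^sw(r)A(r,s)\,dr+w(s)I\;\ge\; e^{-L(s-t)}\big(A(t,s)+LI\big)\;\ge\;0 .
\end{aligned}
$$

The inequalities use monotonicity in time and $\int_t^sw(r)\,dr=1-e^{-L(s-t)}$.

The entries of $\tilde A$ lie in $[0,3L]$. Hence $y=-Y$ satisfies (4) with $K=3L\sqrt n$, and Step 2 finishes the proof. $\qquad\blacksquare$

**Corollary 3** ([1, Theorem 3.7]). *Let $g^i=h^i(t,s,y)+B(s)z$, where $B$ is bounded and diagonal, $h^i$ is uniformly Lipschitz in $y$, and $h^i(t,s,0)$ is bounded. Suppose that $\psi^1-\psi^0$ and $h^1-h^0$ are nonnegative and nonincreasing in $t$. Suppose also that, for one $j\in\{0,1\}$, $h^j$ is differentiable in $y$, with $h^j_y$ quasi-positive and nonincreasing in $t$. Then $Y^0(t)\le Y^1(t)$ a.s. for every regular $t$.*

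*Proof.* Linearize as in [1]. The difference $Y=Y^1-Y^0$ solves (6) with

$$
A(t,s)=\int_0^1h^j_y\big(t,s,Y^0(s)+\theta Y(s)\big)\,d\theta,
$$

$$
\psi(t)=\psi^1(t)-\psi^0(t)+\int_t^T(h^1-h^0)\big(t,s,Y^{1-j}(s)\big)\,ds .
$$

These data satisfy the hypotheses of Theorem 2. $\qquad\blacksquare$

The statement in [1] omits the condition that $B$ is diagonal. Its proof uses that condition, and Example 1 below shows that it is needed.

### 3.2. M-solutions

An adapted solution is an *M-solution* [2] if $Z$ is defined and square integrable on $[0,T]^2\times\Omega$, is progressive in its second variable, and satisfies

$$
Y(s)=EY(s)+\int_0^sZ(s,r)\,dW(r)\quad\text{for almost every } s. \tag{7}
$$

**Theorem 4** ([1, Theorem 3.9]). *Let $A(t,s)$ be bounded, quasi-positive and nondecreasing in $s\in[t,T]$. Let $C(t)$ be bounded, progressive and diagonal, and let $\psi\ge0$. Then an M-solution of*

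$$
Y(t)=\psi(t)+\int_t^T\big[A(t,s)Y(s)+C(t)Z(s,t)\big]ds-\int_t^TZ(t,s)\,dW(s) \tag{8}
$$

*satisfies $U(t):=E_t\int_t^TY(s)\,ds\ge0$ a.s. for every $t\in[0,T]$.*

*Proof.* Put $V(r)=\int_r^TZ(s,r)\,ds$. By (7) and the stochastic Fubini theorem, $\int_0^TY\,ds=U(0)+\int_0^TV\,dW$. So $U$ has a continuous version with

$$
dU=-Y\,dr+V\,dW,\qquad U(T)=0,\qquad U(\tau)=E_\tau\int_\tau^TY(s)\,ds
$$

for every stopping time $\tau\le T$. We apply Gronwall's lemma to the bounded nonincreasing function

$$
m(t)=\max_k\ \sup\big\{\|U_k(\tau)^-\| : \tau\text{ is a stopping time with values in }[t,T]\big\}.
$$

Let $L$ bound the absolute values of the entries of $A$ and $C$. Then $a=A+LI$ has entries in $[0,2L]$. Conditioning (8) at time $r$ on $\mathcal F_r$ and using $\psi\ge0$ gives, for almost every $r$,

$$
F(r):=Y(r)+LU(r)-C(r)V(r)\;\ge\;E_r\int_r^Ta(r,s)Y(s)\,ds .
$$

Fix such an $r$ and a component $k$. The process $a_{kj}(r,\cdot)$ is adapted and nondecreasing. Hence

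$$
\tau_{j,\ell}=\inf\{s\in[r,T]:a_{kj}(r,s)>\ell\}\wedge T
$$

is a stopping time, and $\{s:a_{kj}(r,s)>\ell\}$ equals $(\tau_{j,\ell},T]$ up to one point. Writing $a_{kj}=\int_0^{2L}\mathbf 1_{\{a_{kj}>\ell\}}\,d\ell$, we get

$$
F_k(r)\ge\sum_{j=1}^n\int_0^{2L}E_r\Big[\int_{\tau_{j,\ell}}^TY_j(s)\,ds\Big]d\ell
=\sum_{j=1}^n\int_0^{2L}E_r\,U_j(\tau_{j,\ell})\,d\ell .
$$

The inequalities of Jensen and Minkowski now give

$$
\|F_k(r)^-\|\le2nL\,m(r). \tag{9}
$$

With $b=C_{kk}$, the definition of $F$ gives

$$
d\big(e^{-Lr}U_k\big)=-e^{-Lr}F_k\,dr+e^{-Lr}V_k\,(dW-b\,dr).
$$

So, by (3), every stopping time $\tau$ with values in $[t,T]$ satisfies

$$
U_k(\tau)=E^b_\tau\int_\tau^Te^{-L(r-\tau)}F_k(r)\,dr\;\ge\;-E^b_\tau\int_t^TF_k(r)^-\,dr .
$$

By (2) and (9), $m(t)\le2nL\kappa\int_t^Tm(r)\,dr$ for every $t$. Hence $m=0$. $\qquad\blacksquare$

## 4. Limits of the companion theorems

These examples concern only Section 3. Put $M_t=e^{W(t)-t/2}$, so that $dM=M\,dW$.

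**Example 1: $B$ must be diagonal in Corollary 3.** Take

$$
n=2,\qquad h^0=h^1=0,\qquad Bz=(-z_2,0),\qquad \psi^0=0,\qquad \psi^1=(0,M_T).
$$

Then $Y^0=0$ and $Z^1_2(t,s)=M_s$. Therefore $Y^1_1(t)=-(T-t)M_t<0$ for $t<T$.

**Example 2: $B$ cannot depend on $t$ in Theorem 2.** After their Theorem 3.6, Wang and Yong ask whether $B(s)$ may be replaced by $B(t,s)$. It may not. Take

$$
n=1,\qquad T=\pi,\qquad A=-2,\qquad B(t,s)=\frac1{1+s-t},\qquad \psi=M_T .
$$

Put

$$
f(t)=e^{t-T}\cos(T-t),\qquad
\zeta(t,s)=\frac{1+T-t-2\int_s^T(1+r-t)f(r)\,dr}{1+s-t}.
$$

Direct calculation gives $\zeta(t,T)=1$, $\zeta(t,t)=f(t)$ and $\partial_s\zeta=2f(s)-B\zeta$. The product rule for $s\mapsto\zeta(t,s)M_s$ then shows that

$$
Y(t)=f(t)M_t,\qquad Z(t,s)=\zeta(t,s)M_s
$$

solves (6) with this $B$. But $Y(0)=-e^{-\pi}<0$.

**Example 3: Theorem 3.10 of [1] fails as printed.** That statement concerns M-solutions with generators $h^i(t,s,Y(s))+C(t)Z(s,t)$, where $h^i$ and $\psi^i$ satisfy the hypotheses of Corollary 3. It asserts that $E_t\int_t^TY^1ds\ge E_t\int_t^TY^0ds$. Those hypotheses give monotonicity of the kernel in its first variable, whereas Theorem 4 needs it in the second. Take

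$$
n=1,\qquad T=\tfrac{3\pi}2,\qquad h^0=h^1=-sy,\qquad C(t)=t,\qquad \psi^0=0,\qquad\psi^1=M_T .
$$

The hypotheses hold, since $h^i$ and $\psi^i$ do not depend on $t$, and $Y^0=0$. Set

$$
Y^1(s)=\cos(T-s)\,M_s,\qquad Z^1(s,t)=\cos(T-s)\,M_t\quad(t<s).
$$

Then (7) holds, and

$$
E_t\Big[M_T+\int_t^T\big(-sY^1(s)+tZ^1(s,t)\big)ds\Big]
=M_t\Big[1-\int_t^T(s-t)\cos(T-s)\,ds\Big]=Y^1(t).
$$

Martingale representation supplies $Z^1(t,s)$ for $s\ge t$, so this is the M-solution. However, $E\int_0^TY^1(s)\,ds=\sin T=-1<0$.
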